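\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exam}[thm]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dia}{\Diamond}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\HA}{\mathbf{F}_{\omega^\omega}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\In}{\mathit{In}}

\title{Knowability at a point:\\ complete logics for pointwise, local and uniform dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baltag and van Benthem proved completeness and decidability for logics of continuous and uniformly continuous dependence. We extend both results to the language that also expresses continuity at a point and locally uniform continuity. Completeness holds for real-valued variables with the Euclidean metric, and more generally for values in any fixed metric space without isolated points. Validity in the full language is $\HA$-complete, hence not primitive recursive. Without pointwise continuity it is \textsc{ExpTime}-complete. Decidability fails when exact and pointwise dependence are combined over arbitrary $T_0$ spaces, and it fails for topological independence.
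\end{abstract}

\section{Introduction and preview}

\paragraph{Four strengths of continuous dependence} Suppose that we can measure a quantity $X$ only approximately, and want to estimate another quantity $Y$. For this to work, $Y$ must depend continuously on $X$. Continuity may hold at the current value ($k_XY$), near that value ($K_XY$), uniformly near that value ($U_XY$), or uniformly everywhere ($U(X;Y)$). These notions differ in how much the observer can know about the accuracy required.

\paragraph{Earlier results} Baltag and van Benthem \cite{BB} introduced all four notions, building on their logic $\mathsf{LFD}$ of exact dependence \cite{LFD}, whose complexity was studied in \cite{BCK}. Their main theorems give complete and decidable calculi for the language $\mathsf{LCD}$, which has $K_XY$, and the language $\mathsf{LUD}$, which adds $U(X;Y)$. They ask for a calculus and a decision procedure when $k_XY$ is added, and likewise for $U_XY$. They also leave open completeness for the Euclidean metric, the complexity of their logics, and decidability for topological independence.

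\paragraph{Why a single point is hard} The statement $K_XY$ stays true near any state where it holds. The statement $k_XY$ need not, and yet it constrains the nearby states. So along a sequence of ever finer approximations we must remember dependencies that have stopped being true. This memory turns out to be as powerful as a lossy channel.

\paragraph{Results} We prove the following. The languages are defined in Section~\ref{s:frame}; $\mathsf{LUD^*}$ is the one with all four notions.
\begin{center}\small
\begin{tabular}{lll}
\toprule
Language & Models & Validity\\
\midrule
$\mathsf{LUD^*}$ & metric, equivalently Euclidean & axiomatized, $\HA$-complete\\
$\mathsf{LCD}$, $\mathsf{LUD}$, $\mathsf{LUD^+}$ & metric, equivalently Euclidean & axiomatized, \textsc{ExpTime}-complete\\
$\mathsf{LKk}$ & $T_1$, equivalently Euclidean & axiomatized, $\HA$-complete\\
$\mathsf{LKk}$ & $T_0$ & undecidable\\
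$\mathsf{LKk^-}$ & $T_0$ & axiomatized, $\HA$-complete\\
$K_X\varphi$ with independence & $T_0$, metric or Euclidean & undecidable\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Sources of the methods} Types and their unravelling come from \cite{LFD}, and reading ultrametrics off a numbered tree comes from \cite{BB}. Type elimination is due to Pratt \cite{Pratt}. Our algorithm for the full language is a backward search in the style of \cite{AJ}. Well-quasi-orders and lossy channels were applied to other modal logics in \cite{GKWZ}, and closing a grid by means of functionality is familiar from \cite{Gr}. The main new ingredients are a calculus of scales (Definition~\ref{d:chain}) and an embedding of trees that preserves uniform dependence on several variables (Lemma~\ref{l:embed}).

\paragraph{Plan of this paper} Section~\ref{s:frame} fixes the framework. Section~\ref{s:full} treats the full language and Section~\ref{s:plus} its part without $k_XY$. Sections~\ref{s:T0} and~\ref{s:ind} contain the undecidability results. The proofs of completeness, decidability and complexity are in the Appendix.

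\section{Basic framework}\label{s:frame}

\paragraph{Models} As in \cite{BB}, a \emph{model} consists of a non-empty set $S$ of states, a surjection from $S$ onto a $T_0$ space $\mathbb D_x$ for each variable $x$, and an interpretation of the predicate symbols as relations between values. The letters $X,Y,Z$ denote finite sets of variables, and we write $xy$ for $\{x,y\}$. We write $s=_Xs'$ if the variables in $X$ have the same values at $s$ and $s'$. The \emph{$X$-topology} is the coarsest topology on $S$ that makes these variables continuous.

A model is $T_1$, or \emph{metric}, if all its value spaces are. In a metric model, $d_X(s,s')$ is the maximum over $x\in X$ of the distance between the $x$-values, with $d_\emptyset=0$. A model is \emph{over} a metric space $M$ if every $\mathbb D_x$ is a metric subspace of $M$. The \emph{Euclidean} models are those over $\mathbb R$. Identifying states that have the same values turns them into the Euclidean models of \cite{BB}.

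\begin{defi}[Syntax and semantics of $\mathsf{LUD^*}$]
Formulas are given by
\[\varphi::=P\vec x\mid\neg\varphi\mid\varphi\wedge\varphi\mid D_X\varphi\mid K_X\varphi\mid D_XY\mid k_XY\mid U_XY\mid U(X;Y).\]
Predicates and connectives have their usual meaning. At a state $s$:
\begin{itemize}
\item $D_X\varphi$ holds if $\varphi$ holds at every $s'=_Xs$;
\item $K_X\varphi$ holds if $\varphi$ holds throughout an $X$-neighborhood of $s$;
\item $D_XY$ holds if $s'=_Xs$ implies $s'=_Ys$;
\item $k_XY$ holds if every $Y$-neighborhood of $s$ includes an $X$-neighborhood of $s$;
\item $U_XY$ holds if there is an $X$-neighborhood $O$ of $s$ such that
\[\forall\eps>0\ \exists\delta>0\ \forall u,v\in O\ \big(d_X(u,v)<\delta\Rightarrow d_Y(u,v)<\eps\big);\]
\item $U(X;Y)$ holds if this condition holds with $O=S$.
\end{itemize}
The last two clauses require a metric model.
\end{defi}

\paragraph{Sublanguages} Put $\Dia_X:=\neg K_X\neg$ and $K:=K_\emptyset$, so that $K$ is the universal modality. The atom $K_XY$ is equivalent to $K_Xk_XY$ \cite{BB}. Each of the following languages has both modalities. The dependence atoms of $\mathsf{LCD}$ are $D_XY$ and $K_XY$. The language $\mathsf{LUD}$ adds $U(X;Y)$, and $\mathsf{LUD^+}$ further adds $U_XY$. The dependence atoms of $\mathsf{LKk}$ are $D_XY$ and $k_XY$.

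The description of $\mathsf{LKk}$ in \cite{BB} can also be read as excluding $D_X\varphi$ and $D_XY$. We call this smaller language $\mathsf{LKk^-}$, and treat both readings.

\paragraph{Rank and support} We write $R^r(X;Y)$, with \emph{rank} $r=0,1,2,3$, for $U(X;Y)$, $U_XY$, $k_XY$, $D_XY$ respectively. From now on, `atom' means one of these. A set $Z$ is \emph{closed under} $R^r(X;Y)$ if $X\subseteq Z$ implies $Y\subseteq Z$. A formula is \emph{basic} if it is neither a negation nor a conjunction. The \emph{support} of $P\vec x$ is the set of its variables, and that of $U(X;Y)$ is empty. The support of any other basic formula is its subscript $X$.

\section{The logic of pointwise and uniform dependence}\label{s:full}

\subsection{Chains and scales}

Imagine states $s_0,s_1,\dots$, where $s_{j+1}$ approximates $s_j$ in the variables $Z_j$, far more closely than in any earlier step. Say that a distance is small \emph{at scale $i$} if it is below every tolerance that depends only on $s_0,\dots,s_i$. In the next definition, $E_{i,j}$ collects the variables in which the step from $s_j$ to $s_{j+1}$ must be small at scale $i$. Similarly, $A_{i,j}$ collects those in which $s_j$ must be close to $s_i$ at that scale.

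\begin{defi}[Chains]\label{d:chain}
A \emph{chain} over a finite set $V$ of variables is a sequence $\theta_0Z_0\theta_1\dots Z_{n-1}\theta_n$, where $Z_j\subseteq V$ and $\theta_j$ is a set of atoms over $V$ of rank at most $2$. For $i\le j$, an atom $\alpha\in\theta_m$ is \emph{available at $(i,j)$} if $\supp(\alpha)\subseteq A_{m,j}$ and either $m=i$, or $m<i$ and $\alpha$ has rank at most $1$. By recursion on $j$, and for fixed $j$ by downward recursion on $i$, put
\begin{gather*}
A_{j,j}=V,\qquad E_{j+1,j}=Z_j,\qquad A_{i,j+1}=A_{i,j}\cap E_{i,j},\\
E_{i,j}=\text{the least superset of $E_{i+1,j}$ closed under the atoms available at $(i,j)$.}
\end{gather*}
Whenever $X\subseteq A_{i,n}$, the formula
\[\neg\big(\chi_0\wedge\Dia_{Z_0}(\chi_1\wedge\Dia_{Z_1}(\cdots\wedge\Dia_{Z_{n-1}}\chi_n))\big)\]
is a \emph{chain axiom}. Here $\chi_j$ is the conjunction of $\theta_j$, together with $K_X\varphi$ if $j=i$, and with $\neg\varphi$ if $j=n$.
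\end{defi}

\begin{exam}
Take $\theta_0=\{k_ax\}$, $\theta_1=\{k_by\}$, $\theta_2=\theta_3=\emptyset$, and let $Z_0,Z_1,Z_2$ be $ay$, $ab$, $xb$. Then $A_{0,3}=xy$, and we obtain
\[K_{xy}\varphi\wedge k_ax\ \to\ K_{ay}(k_by\to K_{ab}K_{xb}\varphi).\]
In the last step $y$ is controlled by $k_by$, which was assumed only at an earlier state.
\end{exam}

\subsection{The proof system}

Table~\ref{t:ax} gives the system $\mathbf{LUD^*}$. Groups (I)--(III) follow the pattern of the calculi in \cite{BB}. We write $\mathbf{LKk}$ for the restriction of the system to the language $\mathsf{LKk}$.

\begin{table}[h]
\centering\small
\begin{tabular}{ll}
\toprule
\textbf{(I)} Modalities & propositional logic; $S5$ for each $D_X$; $S4$ for each $K_X$\\
& $K_X\varphi\to D_X\varphi$; \quad $D_\emptyset\varphi\to K_\emptyset\varphi$\\[1mm]
\textbf{(II)} Inclusion & $R^r(X;Y)$, for $Y\subseteq X$\\
\quad Additivity & $R^r(X;Y)\wedge R^r(X;Z)\to R^r(X;Y\cup Z)$\\
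\quad Transitivity & $R^r(X;Y)\wedge R^r(Y;Z)\to R^r(X;Z)$\\
\quad Hierarchy & $R^r(X;Y)\to R^{r+1}(X;Y)$, for $r<3$\\
\quad Constants & $D_\emptyset Y\to R^r(\emptyset;Y)$\\[1mm]
\textbf{(III)} Transfer & $D_XY\wedge D_Y\varphi\to D_X\varphi$; \quad $k_XY\wedge K_Y\varphi\to K_X\varphi$\\
\quad Locality & $\beta\to D_{\supp(\beta)}\beta$, for basic $\beta$\\
\quad Openness & $U_XY\to K_XU_XY$\\[1mm]
\textbf{(IV)} Chains & all chain axioms\\
\bottomrule
\end{tabular}
\caption{The proof system $\mathbf{LUD^*}$.}\label{t:ax}
\end{table}

\begin{thm}\label{t:main}
Let $M$ be a non-empty metric space without isolated points. For a formula $\varphi$ of $\mathsf{LUD^*}$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is provable in $\mathbf{LUD^*}$;
\item $\varphi$ is valid on metric models;
\item $\varphi$ is valid on the countable models over $M$ whose value spaces are totally bounded.
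\end{enumerate}
For $\varphi$ in $\mathsf{LKk}$, these are also equivalent to provability in $\mathbf{LKk}$, and to validity on $T_1$ models.
\end{thm}

This is an analogue for dependence of the McKinsey--Tarski theorem \cite{MT}. Taking $M=\mathbb Q\cap[0,1]$, we see that rational values with their ordinary distance suffice for all counterexamples. In particular, the calculi $\mathbf{LCD}$ and $\mathbf{LUD}$ of \cite{BB} are complete for Euclidean models.

The next theorem refers to the hyper-Ackermannian class $\HA$ of \cite{Sch}. It consists of the problems decidable in time $F_{\omega^\omega}(p(n))$ for some multiply recursive $p$, where $(F_\alpha)$ is the fast-growing hierarchy. Its complete problems are not multiply recursive.

\begin{thm}\label{t:hack}
Validity of $\mathsf{LUD^*}$ formulas on metric models is decidable, and is $\HA$-complete. Hardness holds already for $\mathsf{LKk^-}$, on every class of models that contains the Euclidean ones.
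\end{thm}

\section{The logic of locally uniform dependence}\label{s:plus}

Without pointwise continuity, chain axioms are unnecessary. Let $\mathbf{LUD^+}$ consist of groups (I)--(III), with a primitive atom $K_XY$ in place of $k_XY$, together with $K_XY\to K_XK_XY$. This amounts to extending the system $\mathbf{LUD}$ of \cite{BB} by Inclusion, Additivity, Transitivity and Openness for $U_XY$, and by the implications $U(X;Y)\to U_XY$ and $U_XY\to K_XY$.

\begin{thm}\label{t:plus}
The system $\mathbf{LUD^+}$ is sound and complete for both classes of metric models in Theorem~\ref{t:main}. On these classes, validity for each of $\mathsf{LCD}$, $\mathsf{LUD}$ and $\mathsf{LUD^+}$ is \textsc{ExpTime}-complete. The upper bound needs no restriction on the number of variables.
\end{thm}

\section{Pointwise dependence without $T_1$ separation}\label{s:T0}

For $\mathsf{LCD}$, arbitrary models and metric models give the same logic \cite{BB}. For $\mathsf{LKk}$ they differ even in decidability. We use Berger's theorem \cite{Berger}: it is undecidable whether a finite set of tiles, with horizontal and vertical matching relations, tiles $\mathbb N^2$. By compactness, it does so iff it tiles every finite square. Given a predicate $T_\tau$ for each tile $\tau$, let $T^{\rightarrow}_\tau$ and $T^{\uparrow}_\tau$ be the disjunctions of the predicates of those tiles that may stand to the right of $\tau$ and above $\tau$, respectively.

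\begin{thm}
Validity of $\mathsf{LKk}$ formulas on arbitrary models is undecidable, already with four variables.
\end{thm}

\begin{proof}
We start from an observation:
\begin{equation}\label{e:fun}
\text{if $s=_Xs'$ and both states satisfy $k_XY$, then $s=_Ys'$.}
\end{equation}
Indeed, each of the two states lies in every $Y$-neighborhood of the other, and the value spaces are $T_0$.

Take variables $c_0,c_1,r_0,r_1$, and predicates $T_\tau$ and $Q_{ij}$ ($i,j\in\{0,1\}$) applied to all four. Write $i'=1-i$ and $\langle X\rangle=\neg D_X\neg$. Our formula says, under $K$, that exactly one $Q_{ij}$ and exactly one $T_\tau$ hold, and that for all $i,j,\tau$,
\[Q_{ij}\wedge T_\tau\to k_{c_i}c_{i'}\wedge k_{r_j}r_{j'}\wedge\langle c_{i'}r_0r_1\rangle(Q_{i'j}\wedge T^{\rightarrow}_\tau)\wedge\langle c_0c_1r_{j'}\rangle(Q_{ij'}\wedge T^{\uparrow}_\tau).\]
Given a model of it, identify states with the same four values, and choose witnesses $f(s)$ and $g(s)$ for the two diamonds. If $s\models Q_{ij}$, then $fg(s)$ and $gf(s)$ both satisfy $Q_{i'j'}$, and both agree with $s$ on $c_{i'}$ and $r_{j'}$. By (\ref{e:fun}) they are equal. So the tiles at the states $f^mg^n(s)$ form a tiling.

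Conversely, given a tiling, take $S=\mathbb N^2$. Let $c_i(m,n)$ be the least number $\ge m$ of parity $i$, and let $r_j(m,n)$ be the least number $\ge n$ of parity $j$. The open sets of values are the initial segments. The four values determine the state, so we may let $Q_{ij}$ record the parities of $m,n$ and $T_\tau$ the tile. If $m$ has parity $i$, the least $c_i$-neighborhood of $(m,n)$ consists of the columns up to $m$, and its least $c_{i'}$-neighborhood of those up to $m+1$. Hence $k_{c_i}c_{i'}$ holds there, and likewise for rows. The states $(m+1,n)$ and $(m,n+1)$ witness the diamonds.
\end{proof}

Removing exact dependence restores decidability.

\begin{thm}\label{t:minus}
Validity of $\mathsf{LKk^-}$ formulas on arbitrary models is $\HA$-complete. It is axiomatized by the axioms and rules of Table~\ref{t:ax} that lie in this language, the $S5$ axioms for $K$, and
\[\text{\rm(B1)}\ \ \neg k_\emptyset x\to K_x\neg k_\emptyset x,\qquad\text{\rm(B2)}\ \ k_\emptyset X\wedge P\vec x\to K(k_\emptyset X\to P\vec x),\]
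where $X=\supp(P\vec x)$.
\end{thm}

\section{Epistemic independence}\label{s:ind}

In \cite{BB}, the statement $Ig_XY$ holds at $s$ if $Y$ takes all its values on every $X$-neighborhood of $s$. For discrete variables this is exact independence, whose logic is undecidable \cite{LFD}. The following argument needs no discreteness.

\begin{thm}
On every class of models that contains the Euclidean ones, validity is undecidable for the language with predicates, connectives, $K_X\varphi$ and $Ig_XY$. Three variables suffice.
\end{thm}

\begin{proof}
Use predicates $T_\tau$ applied to $x,z$, predicates $\Out,\In$ applied to $x,y$, and predicates $\Out',\In'$ applied to $z,y$. Our formula asserts the following under $K$:
\begin{enumerate}
\item $Ig_xy\wedge Ig_{xy}z$;
\item $\Dia_xK_{xy}\Out\wedge\Dia_yK_{xy}\In\wedge\Dia_zK_{zy}\Out'\wedge\Dia_yK_{zy}\In'$;
\item $\bigvee_\tau K_{xz}T_\tau$, and at most one $T_\tau$ holds;
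\item $\Out\wedge T_\tau\to K_{yz}(\In\to T^{\rightarrow}_\tau)$ and $\Out'\wedge T_\tau\to K_{xy}(\In'\to T^{\uparrow}_\tau)$, for all $\tau$.
\end{enumerate}
A tiling gives a Euclidean model on $\mathbb N^3$: read $\Out,\In,\Out',\In'$ as $x=y$, $x=y+1$, $z=y$, $z=y+1$.

Conversely, take a model and a number $n$. By item 1, every product of non-empty open sets of $x$-, $y$- and $z$-values contains the values of some state. All sets chosen below are non-empty and open. Start with $F_0=\mathbb D_x$. By item 2, we can shrink $F_m$ and choose $G_m\subseteq\mathbb D_y$ so that $\Out$ holds at all states in $F_m\times G_m$. We can then shrink $G_m$ and choose $F_{m+1}$ so that $\In$ holds at all states in $F_{m+1}\times G_m$. Do this for all $m<n$; shrinking preserves what has already been arranged. Choose $H_l\subseteq\mathbb D_z$ and $G'_l\subseteq\mathbb D_y$ in the same way for $\Out'$ and $\In'$. By item 3, after finitely many further shrinkings a single tile $\tau(m,l)$ holds on each $F_m\times H_l$.

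Pick a state in $F_m\times G_m\times H_l$. By item 4, there are $G\subseteq G_m$ and $H\subseteq H_l$ such that $\In\to T^{\rightarrow}_{\tau(m,l)}$ holds on $G\times H$. A state in $F_{m+1}\times G\times H$ now shows that $\tau(m+1,l)$ matches $\tau(m,l)$. The vertical case is symmetric. So every finite square can be tiled.
\end{proof}

\section{Directions for future work}

\paragraph{Finitely many schemes} Chain axioms are easy to recognize, but they have unbounded length. We do not know whether finitely many schemes suffice for $\mathsf{LUD^*}$.

\paragraph{Full ranges} As in \cite{BB}, our Euclidean variables range over subsets of $\mathbb R$. Requiring each range to be all of $\mathbb R$ gives a different logic: for instance, $K_xy\to U_xy$ becomes valid. We have not determined that logic.

\section{Conclusion}

The four forms of continuous dependence have one complete and decidable logic over metric spaces, and it is already the logic of real-valued variables. The three forms that are knowable whenever true can be handled in exponential time. Continuity at a point accounts for the entire jump to $\HA$.

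\appendix
\section{Appendix: Proofs of Completeness, Decidability and Complexity}

\subsection{Soundness}

Groups (I)--(III) follow directly from the definitions on metric models. For Transitivity of $U_XY$, shrink the $X$-neighborhood until it lies inside the given $Y$-neighborhood. On $T_1$ models, $k_XY$ implies $D_XY$, and therefore holds throughout the $=_X$-class. So the $\mathsf{LKk}$ instances of these groups are valid on $T_1$ models too.

\begin{lem}\label{l:sound}
Chain axioms are valid on metric models. Those in $\mathsf{LKk}$ are valid on all models.
\end{lem}

\begin{proof}
Put $\xi_n=\chi_n$ and $\xi_j=\chi_j\wedge\Dia_{Z_j}\xi_{j+1}$, and suppose that $s_0\models\xi_0$. A \emph{run} is a sequence $(s_0,\dots,s_n)$ with $s_j\models\xi_j$. A property of runs holds \emph{almost always} if it holds under the prefix
\[\exists O_0\ \forall s_1\in O_0\ \exists O_1\ \forall s_2\in O_1\cdots\exists O_{n-1}\ \forall s_n\in O_{n-1}.\]
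Here $O_j$ ranges over open $Z_j$-neighborhoods of $s_j$, and $s_{j+1}$ over states satisfying $\xi_{j+1}$. Neighborhoods can be intersected, and each $O_j$ contains such a state. So these properties form a proper filter.

\emph{Metric models.} Call a non-negative function $f$ on runs \emph{$i$-small} if, for every positive function $\eps$ of $(s_0,\dots,s_i)$, we have $f<\eps$ almost always. Sums of $i$-small functions are $i$-small, and an $i$-small function is $m$-small for $m\le i$. Following the recursion in Definition~\ref{d:chain}, we show:
\begin{itemize}
\item[(a)] if $x\in A_{i,j}$, then $d_x(s_i,s_j)$ is $i$-small;
\item[(b)] if $x\in E_{i,j}$ and $i\le j$, then $d_x(s_j,s_{j+1})$ is $i$-small.
\end{itemize}
Part (a) is trivial for $j=i$, and passes from $j$ to $j+1$ by (b) and the triangle inequality. For $x\in Z_j$, the function $d_x(s_j,s_{j+1})$ is $j$-small by the choice of $O_j$. It remains to consider an atom $R^r(X;Y)\in\theta_m$ available at $(i,j)$, such that $d_X(s_j,s_{j+1})$ is $i$-small. We must show that $d_Y(s_j,s_{j+1})$ is $i$-small.

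If $r=0$, apply the global modulus of continuity. If $r=1$, then $d_X(s_m,s_j)$ and $d_X(s_m,s_{j+1})$ are $m$-small by (a). So almost always both states lie in the neighborhood witnessing $U_XY$ at $s_m$. Its modulus depends only on $s_m$, and $m\le i$, which gives the claim. If $r=2$, then $m=i$, and $d_X(s_i,s_j)$ and $d_X(s_i,s_{j+1})$ are $i$-small. By continuity at $s_i$ the same holds for $d_Y$, and the triangle inequality gives the claim.

Finally, let $s_i\models K_X\varphi$ with $X\subseteq A_{i,n}$. By (a), almost always $s_n\models\varphi$. This contradicts $s_n\models\chi_n$.

\emph{Arbitrary models, atoms of rank $2$ only.} For $i\le j$, say that $s_j$ is \emph{$x$-near} $s_i$ if, for every open $x$-neighborhood $O$ of $s_i$ chosen as a function of $(s_0,\dots,s_i)$, almost always $s_j\in O$. This relation is transitive, since an open set is a neighborhood of each of its points. We now show that $x\in A_{i,j}$ makes $s_j$ $x$-near $s_i$, and that $x\in E_{i,j}$ makes $s_{j+1}$ $x$-near some $s_m$ with $i\le m\le j$.

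For $x\in Z_j$, take $m=j$. If $x\in A_{i,j}$ and $x$ has the second property, then $s_{j+1}$ is $x$-near $s_i$, because $A_{i,j}\subseteq A_{i,m}$. This gives the step for $A_{i,j+1}$. It also handles an available atom $k_XY\in\theta_i$: the state $s_{j+1}$ is $x$-near $s_i$ for all $x\in X$, hence $y$-near $s_i$ for all $y\in Y$. We conclude as before.
\end{proof}

\subsection{From labelled trees to metric spaces}

A \emph{labelled tree} over $V$ is a countable rooted tree $T$ whose nodes have finite depth. Each node $h$ carries a set $\theta(h)$ of atoms of rank at most $2$, and each edge $e$ carries sets $Z^0(e)\subseteq Z(e)\subseteq V$. Intuitively, the variables in $Z^0(e)$ keep their values along $e$, and those in the \emph{label} $Z(e)$ change little. The \emph{branch} $h_0e_0h_1\dots h_n$ from the root to a node gives a chain, with $\theta_j=\theta(h_j)$ and $Z_j=Z(e_j)$. So it has sets $A_{i,j}$ and $E_{i,j}$.

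\paragraph{Levels and balls} Number the edges by distinct positive integers $\nu(e)$ that increase along branches. The \emph{$x$-level} of $e_j$ is
\[c_x(e_j)=\begin{cases}\infty&\text{if }x\in Z^0(e_j),\\ \max\big(\{0\}\cup\{\nu(e_i):i\le j,\ x\in E_{i,j}\}\big)&\text{otherwise.}\end{cases}\]
Put $c_X=\min_{x\in X}c_x$, with $c_\emptyset=\infty$. Since $E_{i,j}$ grows as $i$ decreases, for $i\le j$ we have
\begin{equation}\label{e:level}
c_X(e_j)\ge\nu(e_i)\iff X\subseteq E_{i,j}.
\end{equation}
For $N\ge1$, the \emph{ball} $B_X(h,N)$ consists of the nodes joined to $h$ by a path all of whose edges have $c_X\ge N$. Paths in a tree are unique, so $B_X(h,N)=\bigcap_{x\in X}B_x(h,N)$. These balls form a base for the \emph{$X$-topology} on $T$. From (\ref{e:level}) and the definition of levels we get:
\begin{itemize}
\item[($*$)] Suppose that $h$ has depth $j$ and has infinitely many children along edges with label $Z$. Then these children converge to $h$ in the $Z$-topology. If $y\notin E_{j,j}$, they all lie outside one fixed $y$-ball around $h$.
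\end{itemize}

\begin{lem}[Ball Lemma]\label{l:ball}
Let $N$ exceed the numbers of all edges on the branch of $h$. Let $u\in B_X(h,N)$ have branch $h_0e_0\dots h_n$. Let $i$ be least with $\nu(e_i)\ge N$, or $i=n$ if there is no such edge. Then:
\begin{enumerate}
\item $X\subseteq Z^0(e)$ for every edge $e$ between $h$ and $h_i$;
\item $X\subseteq A_{i,n}$;
\item if $k_XY\in\theta(h_i)$, then $u\in B_Y(h_i,N)$.
\end{enumerate}
\end{lem}

\begin{proof}
The node $h_i$ lies on the path from $h$ to $u$. The edges between $h$ and $h_i$ have numbers below $N$, and $X$-levels at least $N$. A finite level never exceeds the number of its edge, so item 1 follows. For $i\le j<n$, the inequality $c_X(e_j)\ge N$ implies $c_X(e_j)\ge\nu(e_i)$. Hence $X\subseteq E_{i,j}$, which gives item 2. An atom $k_XY\in\theta(h_i)$ is therefore available at each such $(i,j)$. So $Y\subseteq E_{i,j}$, and $c_Y(e_j)\ge N$.
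\end{proof}

The ultrametrics defined by these balls are not in general locally totally bounded, so they need not embed uniformly in $\mathbb R$. We therefore keep the topologies but change the uniform structures.

\begin{lem}[Embedding Lemma]\label{l:embed}
Let $M$ be a non-empty metric space without isolated points. There are maps $f_x:T\to M$, for $x\in V$, with pairwise disjoint and totally bounded ranges, such that:
\begin{enumerate}
\item $f_x$ induces the $x$-topology on $T$, and $f_x(u)=f_x(v)$ iff $x\in Z^0(e)$ for all edges $e$ between $u$ and $v$;
\item if $O\subseteq T$ is connected as a graph, and $c_Y(e)\ge c_X(e)$ for all edges within $O$, then $(f_y)_{y\in Y}$ depends uniformly continuously on $(f_x)_{x\in X}$ on $O$.
\end{enumerate}
\end{lem}

\begin{proof}
For $G\subseteq T$, put $G^{x,N}=\bigcup_{h\in G}B_x(h,N)$. Let $\mathcal G$ be the closure of the family of singletons under all these operations. It is a countable family of connected sets. Let $\mathcal B_x$ be the Boolean algebra generated by the sets $G^{x,N}$ with $G\in\mathcal G$ and $N\ge1$. It contains all $x$-balls, and each of its members is a union of $x$-balls. Choose finite partitions $\mathcal P_0=\{T\},\mathcal P_1,\dots$ of $T$ into members of $\mathcal B_x$, each refining the previous one, such that every member of $\mathcal B_x$ is a union of cells of some $\mathcal P_n$.

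Fix an enumeration of $T$. Assign to each cell of $\mathcal P_n$ an open ball in $M$ of radius at most $2^{-n}$, starting from disjoint balls for different variables. The balls of the subcells of a cell $P$ are to lie inside the ball of $P$, at positive distances from each other. The subcell containing the first element of $P$ is to keep the center of $P$. This is possible because every ball in $M$ is infinite. For each $u$, the first element of its cell eventually stabilizes, and hence so does the center. Let $f_x(u)$ be this center.

The cells of $\mathcal P_n$ now have images of diameter at most $2^{1-n}$, at positive distances from each other. This gives total boundedness and item 1.

For item 2, let $y\in Y$ and let $H=G^{y,N}$ be a generator of $\mathcal B_y$ that meets $O$. We claim that
\[H\cap O=O\cap\bigcap_{x\in X}H^{x,N}.\]
The inclusion from left to right is clear. Let $u\in O\setminus H$. The path from a point of $H\cap O$ to $u$ stays in $O$, and leaves $H$ along some edge $e$. Then $c_y(e)<N$, so $c_x(e)<N$ for some $x\in X$. As $H$ is connected, every path from $H$ to $u$ uses $e$. Hence $u\notin H^{x,N}$, which proves the claim.

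Since $H\in\mathcal G$, we have $H^{x,N}\in\mathcal B_x$. So on $O$, each cell of a given $y$-partition is a Boolean combination of cells of finitely many $x$-partitions with $x\in X$. Nodes of $O$ whose $X$-values are close enough share these $x$-cells, and hence share their $y$-cell. This is uniform continuity.
\end{proof}

\subsection{Completeness: proof of Theorem~\ref{t:main}}

\paragraph{The idea of the proof} We build a tree in which every false basic formula has witnesses. To refute a uniform atom, we create a discontinuity at an auxiliary node, which we then leave out of the model.

\paragraph{Types} Fix $\varphi$, and let $V$ be its set of variables. Let $\Phi$ be a finite set of formulas over $V$ that contains $\varphi$, is closed under subformulas, and contains $K_XU_XY$ whenever it contains $U_XY$. For $t\subseteq\Phi$, let $C_t$ be the least set of variables closed under all atoms in $t$. Let $\cl^r_t(X)$ be the least superset of $X\cup C_t$ closed under the atoms in $t$ of rank at most $r$. We call $t$ a \emph{type} if:
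\begin{itemize}
\item $t$ respects the truth tables for the negations and conjunctions in $\Phi$;
\item each of $D_X\psi\in t$ and $K_X\psi\in t$ implies $\psi\in t$, and $U_XY\in t$ implies $K_XU_XY\in t$;
\item $t$ contains every $R^r(X;Y)\in\Phi$ with $Y\subseteq\cl^r_t(X)$.
\end{itemize}
Write $t\equiv_Zt'$ if $t$ and $t'$ contain the same basic formulas with support included in $Z$.

A \emph{sort} is either a type $t$ (a \emph{real} sort), or a pair $(t,\alpha)$ with $\alpha\in\Phi\setminus t$ of rank at most $1$ (a \emph{ghost} sort). In both cases its type is $t$. Its set $\theta$ consists of the atoms in $t$ of rank at most $2$ in the real case, and of rank at most that of $\alpha$ in the ghost case. Each sort has the following \emph{demands}.
\begin{center}\small
\begin{tabular}{lllll}
\toprule
Sort & Formula in $\Phi\setminus t$ & $Z$ & $Z^0$ & Permitted sort of the child\\
\midrule
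$t$ & $D_X\psi$ & $\cl^3_t(X)$ & $Z$ & any type $t'\equiv_Zt$ with $\psi\notin t'$\\
$t$ & $K_X\psi$ & $\cl^2_t(X)$ & $C_t$ & any type $t'\equiv_{C_t}t$ with $\psi\notin t'$\\
$t$ & $D_XY$ & $\cl^3_t(X)$ & $Z$ & $t$\\
$t$ & $k_XY$ & $\cl^2_t(X)$ & $C_t$ & $t$\\
$t$ & $\alpha$ of rank $\le1$ & $\cl^2_t(\supp(\alpha))$ & $C_t$ & $(t,\alpha)$\\
$(t,R^r(X;Y))$ & & $V$ & $C_t$ & $t$\\
$(t,R^r(X;Y))$ & & $\cl^r_t(X)$ & $C_t$ & $t$\\
\bottomrule
\end{tabular}
\end{center}
A \emph{solution} for $\varphi$ is a labelled tree whose nodes have sorts, with a real root whose type contains $\varphi$. Each node has infinitely many children for each of its demands, labelled as in the table, and no others. Moreover, writing $t_j$ for the type $t(h_j)$, every branch must satisfy
\begin{equation}\tag{Safety}
K_X\psi\in t_i\ \text{ and }\ X\subseteq A_{i,j}\quad\Longrightarrow\quad\psi\in t_j.
\end{equation}

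\begin{lem}\label{l:sol}
If $\varphi$ is consistent in $\mathbf{LUD^*}$, or is an $\mathsf{LKk}$ formula consistent in $\mathbf{LKk}$, then it has a solution.
\end{lem}

\begin{proof}
Take $\Phi$ within the language concerned, and work in the canonical model. Let $\sim_X$ and $\le_X$ be the canonical relations for $D_X$ and $K_X$. Let $\Gamma$ be maximally consistent, and put $t=\Gamma\cap\Phi$. Group (II) gives $D_\emptyset C_t\in\Gamma$, and then $R^r(X;\cl^r_t(X))\in\Gamma$ for each rank $r$ in the language. Hence $t$ is a type. By Locality, Inclusion and Transfer, $\Gamma\sim_Z\Delta$ implies $t\equiv_Z\Delta\cap\Phi$. Also $\sim_Z$ is included in $\le_Z$. In turn, $\Gamma\le_Z\Delta$ implies $\Gamma\sim_\emptyset\Delta$, and so $\Gamma\sim_{C_t}\Delta$.

Build the tree by attaching a maximally consistent set to each node, starting with one that contains $\varphi$. If $D_X\psi\notin\Gamma$ and $Z=\cl^3_t(X)$, then $D_Z\psi\notin\Gamma$ by Transfer. So some $\Delta\sim_Z\Gamma$ omits $\psi$, and we use it for the children. The demand for $K_X\psi$ is met in the same way, with $\Gamma\le_Z\Delta$. For all other demands, keep $\Gamma$.

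Along each branch, $\Gamma_j\le_{Z_j}\Gamma_{j+1}$ and $\theta_j\subseteq\Gamma_j$. A failure of Safety would therefore put the negation of a chain axiom into $\Gamma_0$.
\end{proof}

\begin{lem}[Truth Lemma]\label{l:truth}
Given a solution, take its real nodes as states, with the values given by Lemma~\ref{l:embed}, and let the variables outside $V$ be constant. The predicates can be interpreted so that $h\models\psi$ iff $\psi\in t(h)$, for all real $h$ and all $\psi\in\Phi$.
\end{lem}

\begin{proof}
The types at the two ends of an edge $e$ are related by $\equiv_{Z^0(e)}$, and $Z^0(e)$ is closed under the atoms of both. Consequently $C_t$ is the same set $C$ throughout the tree, and the variables in $C$ are constant. Inspection of the table also gives the following.

\smallskip\noindent\textbf{Claim 1.} \emph{Suppose that $X\subseteq Z^0(e)$ for all edges $e$ between $h$ and $v$. Then $t(h)\equiv_Xt(v)$. If $R^r(X;Y)\in t(h)$, then $Y\subseteq Z^0(e)$ for these edges. If $h$ is real and $X\not\subseteq C$, then $v$ is real.}

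\smallskip\noindent\textbf{Claim 2.} \emph{For every edge $e_j$ we have $E_{j,j}=Z_j$.}

Every atom available at $(j,j)$ belongs to $t_j$. For atoms of $\theta_j$ this is clear, and for earlier atoms of rank $0$ it follows from $\equiv_\emptyset$. For earlier atoms $U_XY$ it follows from Safety, applied to $K_XU_XY$. This proves the claim when $h_j$ is real. If $h_j$ is a ghost for an atom of rank $1$, only atoms of rank at most $1$ are available, and $Z_j$ is closed under these. If $h_j$ is a ghost for an atom of rank $0$, then $Z_{j-1}=C$. As $C$ is closed under all atoms in the tree, $A_{m,j}\subseteq E_{m,j-1}=C$ for $m<j$. So an available atom $U_XY$ has $X\subseteq C$, and hence $Y\subseteq C\subseteq Z_j$. This proves Claim 2.

\smallskip
Let $P$ hold of the tuple of $\vec x$-values of $h$ whenever $P\vec x\in t(h)$. Claim 1 and the disjointness of the ranges give the lemma for predicates. We proceed by induction; the connectives are immediate. Let $h$ be real, with type $t$, and let $N$ be as in Lemma~\ref{l:ball}.

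\emph{The cases $D_X\psi$ and $D_XY$.} If the formula is in $t$, it is true by Claim 1. Otherwise a child for its demand refutes it.

\emph{The case $K_X\psi$.} If $K_X\psi\in t$, then Lemma~\ref{l:ball}, Claim 1 and Safety put $\psi$ into the type of every node of $B_X(h,N)$. Otherwise, by ($*$), the children for its demand converge to $h$ in the $X$-topology, and they refute $\psi$.

\emph{The case $k_XY$.} Let $k_XY\in t$. If $X\subseteq C$, then $Y\subseteq C$, and the atom is true. Otherwise, for $u\in B_X(h,N)$, Claim 1 shows that the node $h_i$ of Lemma~\ref{l:ball} is real, carries $k_XY$, and has the same $Y$-values as $h$. Hence $B_X(h,N)\subseteq B_Y(h,N)$ for all large $N$. If $k_XY\notin t$, some $y\in Y$ lies outside $\cl^2_t(X)$. Then ($*$) and Claim 2 refute the atom.

\emph{Uniform atoms in $t$.} Let $U_XY\in t$, and put $O=B_X(h,N)$. Since $K_XU_XY\in t$, all types in $O$ contain $U_XY$. By Lemma~\ref{l:embed}, it suffices to show $c_Y(e_j)\ge c_X(e_j)$ for each edge $e_j$ within $O$. If $c_X(e_j)=\infty$, this follows from Claim 1. Otherwise $X\not\subseteq C$. Apply Lemma~\ref{l:ball} to $u=h_{j+1}$. The node $h_i$ is real, so $U_XY\in\theta_i$. Also $c_X(e_j)=\nu(e_l)$ for some $l$ with $i\le l\le j$, and $X\subseteq A_{i,j}$. Thus $U_XY$ is available at $(l,j)$, and (\ref{e:level}) gives $c_Y(e_j)\ge\nu(e_l)$.

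An atom $U(X;Y)\in t$ is carried by every node, and is always available. So $c_Y\ge c_X$ on all edges, and we take $O=T$.

\emph{Uniform atoms outside $t$.} Let $\alpha=R^r(X;Y)\in\Phi\setminus t$ with $r\le1$, and choose $y\in Y\setminus\cl^r_t(X)$. Consider a child $g$ of sort $(t,\alpha)$. By ($*$) and Claim 2, it has real children $a_n$ converging to $g$ in all variables, and real children $b_n$ converging to $g$ in $X$ while avoiding a fixed $y$-ball around $g$. So $d_X(a_n,b_n)\to0$, whereas $d_y(a_n,b_n)$ is eventually bounded away from $0$. Uniform continuity therefore fails on the states of every $X$-open subset of $T$ that contains $g$. This refutes $\alpha$ if $r=0$. If $r=1$, the children of sort $(t,\alpha)$ converge to $h$ in $X$, so uniform continuity fails on every $X$-neighborhood of $h$.
\end{proof}

The resulting model is countable, is over $M$, and has totally bounded value spaces. Soundness and Lemmas~\ref{l:sol} and~\ref{l:truth} now give Theorem~\ref{t:main}. They also show that $\varphi$ has a metric model iff it has a solution.

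\subsection{Decidability: the upper bound in Theorem~\ref{t:hack}}\label{a:dec}

\paragraph{Positions} Let $\Sigma$ be the finite set of pairs $(\sigma,A)$, with $\sigma$ a sort and $A\subseteq V$. A \emph{position} is a word $w=(\sigma_0,A_0)\dots(\sigma_j,A_j)$ over $\Sigma$ with $A_j=V$. A branch determines a position by $A_i=A_{i,j}$. Given a position $w$ and a label $Z$, compute sets $E_j,\dots,E_0$ as in Definition~\ref{d:chain}, using $A_m$ for $A_{m,j}$. Let $w[Z,\sigma]$ be obtained by replacing each $A_i$ with $A_i\cap E_i$ and appending $(\sigma,V)$. This describes how the position changes when a branch is extended.

Write $w\sqsubseteq w'$ if there is a strictly increasing map $f$ from the letters of $w$ to those of $w'$ that preserves sorts, sends the last letter to the last letter, and satisfies $A_i\subseteq A'_{f(i)}$. A \emph{subposition} is obtained by deleting letters other than the last.

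\smallskip\noindent\textbf{Claim 1.} \emph{If $w\sqsubseteq w'$, then $w[Z,\sigma]\sqsubseteq w'[Z,\sigma]$.}

An atom available at $i$ in $w$ is available at $f(i)$ in $w'$. Downward induction gives $E_i\subseteq E'_{f(i)}$, and the claim follows.

\smallskip\noindent\textbf{Claim 2.} \emph{Given $w$ and $Z$, one can mark at most $2|V|$ letters so that every subposition retaining them yields the same sets $E_i$ at its letters.}

In the computation of $E_j,\dots,E_0$, each variable outside $Z$ is added at most once. Mark the letter at which it is added, and the letter supplying the atom that adds it. All these steps can be repeated in the subposition. By the proof of Claim 1, nothing more can be added there.

\paragraph{The algorithm} Let $W_0$ consist of the positions with $K_X\psi\in t_i$, $X\subseteq A_i$ and $\psi\notin t_j$ for some $i,X,\psi$, where $j$ is the last index. Obtain $W_{n+1}$ by adding to $W_n$ each $w$ whose last sort has a demand, with label $Z$, such that $w[Z,\sigma]\in W_n$ for all permitted $\sigma$. By Claim 1, each $W_n$ is upward closed under $\sqsubseteq$.

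By induction on $n$, no branch of a solution has its position in $W_n$. Conversely, there are only finitely many sorts. So from a position outside $\bigcup_nW_n$, every demand can be met while staying outside this union. Hence $\varphi$ has a solution iff $(t,V)\notin\bigcup_nW_n$ for some type $t$ containing $\varphi$.

Put $\ell_0=2$ and $\ell_{n+1}=|\Sigma|\ell_n+2|V|+1$. Every member of $W_n$ has a subposition in $W_n$ of length at most $\ell_n$. This is clear for $n=0$. For $w\in W_{n+1}\setminus W_n$, choose such a subposition of $w[Z,\sigma]$ for each permitted $\sigma$. Retain the letters of $w$ that these use, the last letter, and the letters marked in Claim 2. The result lies in $W_{n+1}$.

Membership in $W_n$ is decidable by recursion on $n$. We can therefore test whether $W_{n+1}=W_n$, by inspecting the positions of length at most $\ell_{n+1}$. Once equality holds, the sequence is constant. Until then, choose $w_n\in W_{n+1}\setminus W_n$ of length at most $\ell_{n+1}$. Upward closure rules out $w_m\sqsubseteq w_n$ for $m<n$. If we write the last letter of each word in a separate copy of $\Sigma$, we get a \emph{bad} sequence: no word is a scattered subword of a later one. By Higman's Lemma \cite{Hig}, bad sequences over a finite alphabet are finite. So the algorithm terminates.

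\paragraph{Its complexity} We use the Length Function Theorem of \cite{SS}. Let $g(x)=x^2+x+2$ and $\mathsf h(x)=x\,g(x)$. A bad sequence over $p\ge2$ letters with $|w_n|<g^n(m)$ has length at most $\mathsf h_{\omega^{\omega^{p-1}}}((p-1)m)$, where $(\mathsf h_\alpha)$ is the length hierarchy over $\mathsf h$. If $p$ and $m$ are elementary in the input size, a problem solvable in time primitive recursive in this bound belongs to $\HA$ \cite[Section 4]{Sch}. In our case $\ell_{n+1}\le\ell_n^2$ for $n\ge1$, so we may take $p=2|\Sigma|$ and $m=\ell_1+1$. Our running time is primitive recursive in the input size and the number of stages. This proves the upper bound.

\subsection{The lower bound in Theorem~\ref{t:hack}}

A \emph{lossy channel system} is a finite automaton that writes to and reads from one queue over a finite alphabet $\Lambda$. Letters may disappear from the queue at any time. Deciding whether a given control state is reachable, starting with the empty queue, is $\HA$-hard \cite{CS,Sch}.

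\paragraph{From channels to stacks} A \emph{cut machine} has finite control and two stacks, initially empty. The instruction $\mathrm{push}_i(a)$ puts $a$ on stack $i$. The instruction $\mathrm{cut}_i(a)$ is executable only if $a$ occurs on stack $i$, and removes everything strictly above its topmost occurrence.

To simulate a channel system, use the stack alphabet $\Lambda\cup\{\#,\$\}$, and begin by pushing $\$$ on both stacks. For $a\in\Lambda$, define
\[\mathrm{put}_i(a):=\mathrm{push}_i(\#);\mathrm{push}_i(a),\qquad\mathrm{pop}_i(a):=\mathrm{cut}_i(a);\mathrm{cut}_i(\#).\]
Thus $\mathrm{pop}_i(a)$ removes the topmost $a$ and everything above it. The queue is represented by the $\Lambda$-letters of stack 1 from top to bottom, followed by those of stack 2 from bottom to top. Writing $a$ is simulated by $\mathrm{put}_2(a)$, and reading $a$ by $\mathrm{pop}_1(a)$. Between these operations the machine may perform a \emph{transfer}: first $\mathrm{cut}_1(\$)$, then any number of rounds $\mathrm{pop}_2(a);\mathrm{put}_1(a)$, and finally $\mathrm{cut}_2(\$)$.

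A transfer replaces the queue by a scattered subword. So every run of the machine represents a lossy run. Conversely, the machine can follow any lossy run while keeping a superword of its queue. To read $a$, it pops $a$ from stack 1, after a transfer of all of stack 2 if stack 1 contains no $a$. Hence control-state reachability for cut machines is $\HA$-hard.

\paragraph{From stacks to formulas} Take a cut machine with initial state $q_0$ and target $q_f$. Let $V_i$ contain a variable $x_{i,a}$ for each stack symbol $a$, and put $V=V_1\cup V_2$. Use a predicate $p$ and a predicate $q$ for each control state, all applied to the whole of $V$. Let $\varphi$ be the conjunction of $q_0$, $K_Vp$, $K(q_f\to\neg p)$ and, for each transition from $q$ to $q'$,
\[\begin{array}{ll}
K\big(q\to\Dia_V(k_{x_{i,a}}V_i\wedge q')\big)&\text{if its instruction is }\mathrm{push}_i(a),\\[1mm]
K\big(q\to\Dia_{\{x_{i,a}\}\cup V_{3-i}}\,q'\big)&\text{if its instruction is }\mathrm{cut}_i(a).
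\end{array}\]
A sequence of $n$ instructions gives a chain with $\theta_0=\emptyset$. A push contributes $Z_j=V$ and $\theta_{j+1}=\{k_{x_{i,a}}V_i\}$. A cut contributes $Z_j=\{x_{i,a}\}\cup V_{3-i}$ and $\theta_{j+1}=\emptyset$.

\smallskip\noindent\textbf{Claim.} \emph{The sequence is executable iff $A_{0,n}=V$.}

We maintain the following while the first $j$ instructions are executable. First, $A_{0,j}=V$. Second, let $\theta_m$ come from $\mathrm{push}_i(a)$. If that occurrence of $a$ is still on the stack, then $V_i\subseteq A_{m,j}$; otherwise $x_{i,a}\notin A_{m,j}$. Thus exactly the symbols still on the stacks supply available atoms.

A push has label $V$ and changes none of the earlier sets. Consider $\mathrm{cut}_i(a)$. The only atom that can enlarge its label is $k_{x_{i,a}}V_i$, and it enlarges it to $V$. If the topmost $a$ on stack $i$ has index $m$, then $E_{l,j}=Z_j$ for $l>m$, and $E_{l,j}=V$ for $l\le m$. So each symbol $b$ above that $a$ loses $x_{i,b}$, and every other symbol on a stack keeps the variables of its stack. This preserves the invariant. If stack $i$ has no $a$, then $A_{0,j+1}=Z_j\ne V$, and the sets $A_{0,j}$ never grow. The Claim follows.

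\smallskip
If $q_f$ is reachable, take an executable sequence leading to it. A state satisfying $\varphi$ would refute the chain axiom for this sequence and $K_Vp$. By Lemma~\ref{l:sound}, $\varphi$ has no model at all.

If $q_f$ is unreachable, take the tree of all transition sequences from $q_0$, executable or not, with each child repeated infinitely often. Label it as above, with $Z^0=\emptyset$, and apply Lemma~\ref{l:embed} with $M=\mathbb R$. Distinct nodes receive distinct values. Let $q$ hold at the nodes with control state $q$, and let $p$ hold at the executable ones. The diamonds hold by ($*$). For non-empty $X$, Lemma~\ref{l:ball} has $h_i=h$. So each atom holds at the nodes that carry it, and by the Claim the root satisfies $K_Vp$. Thus $\varphi$ has a Euclidean model. This completes the proof of Theorem~\ref{t:hack}.

\subsection{Proof of Theorem~\ref{t:plus}}

Soundness is checked as for groups (I)--(III). Given $\varphi$ in $\mathsf{LUD^+}$, obtain $\varphi'$ by renaming each atom $K_XY$ as $k_XY$. Under this renaming, $\mathbf{LUD^+}$ becomes groups (I)--(III) together with $k_XY\to K_Xk_XY$. Choose $\Phi$ for $\varphi'$, of linear size, so that it also contains $K_Xk_XY$ whenever it contains $k_XY$.

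Call a type \emph{stable} if it contains $K_Xk_XY$ whenever it contains $k_XY$. Call a set $H$ of stable types \emph{self-sufficient} if, for each $t\in H$, each demand in the first two rows of the table has a permitted $t'\in H$ that contains all $K_{X'}\chi\in t$ with $X'\subseteq Z$. The traces on $\Phi$ of the maximally consistent sets form a self-sufficient set. This follows from the choice of witnesses in Lemma~\ref{l:sol}, which uses no chain axioms, and from the theorem $K_{X'}\chi\to K_ZK_{X'}\chi$.

Now let $H$ be any self-sufficient set with a member containing $\varphi'$. Unravel it into a tree, using these witnesses. We prove a strengthening of Safety by induction on $j$:
\[K_X\psi\in t_i\ \text{ and }\ X\subseteq A_{i,j}\quad\Longrightarrow\quad K_X\psi\in t_j.\]
For the step, let $K_X\psi\in t_i$ and $X\subseteq A_{i,j+1}$ with $i\le j$. Then $K_X\psi\in t_j$. If $h_j$ is a ghost, then $t_{j+1}=t_j$. Suppose that $h_j$ is real. By the induction hypothesis, applied to the formulas $K_{X'}k_{X'}Y'$ and $K_{X'}U_{X'}Y'$, every atom available at some $(l,j)$ belongs to $t_j$. As $Z_j$ is closed under these atoms, $E_{i,j}=Z_j$. Hence $X\subseteq Z_j$, and $K_X\psi\in t_{j+1}$.

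So the tree is a solution. In the model of Lemma~\ref{l:truth}, stability makes each $k_XY\in\Phi$ equivalent to $K_XY$. Hence the root satisfies $\varphi$. With soundness, this proves completeness. It also shows that $\varphi$ is satisfiable iff $\varphi'$ belongs to a member of the largest self-sufficient set. That set is found by repeatedly deleting stable types with an unmet demand. There are $2^{O(|\varphi|)}$ types, and the closures $\cl^r_t$ can be computed in polynomial time. So the procedure takes exponential time.

For hardness, recall that satisfiability for the basic modal logic with a universal modality is \textsc{ExpTime}-hard \cite{Hem}. Translate each letter $p$ as $Px$, the universal modality as $D_\emptyset$, and $\Box\psi$ as $D_x(\Out\,xy\to D_y(\In\,xy\to\psi))$. A Kripke model $(W,R)$ gives a discrete model on $W\times W$, with $\Out=R$ and $\In$ the identity. Conversely, a dependence model gives a Kripke model on $\mathbb D_x$. There $a$ sees $b$ iff, for some $c$, there are states with values $(a,c)$ and $(b,c)$ that satisfy $\Out$ and $\In$ respectively. Both constructions preserve truth, by induction on formulas.

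\subsection{Proof of Theorem~\ref{t:minus}}

The atom $k_\emptyset x$ says that the only open set containing the current $x$-value is the whole space. In a $T_0$ space at most one value has this property, and every proper open set omits it. So (B1) and (B2) are valid. The chain axioms are valid by Lemma~\ref{l:sound}, and the remaining axioms are immediate.

Given $\varphi$, put into $\Phi$ the formulas $K_x\neg k_\emptyset x$ for $x\in V$, the formulas $K(k_\emptyset X\to P\vec x)$ from (B2) for $P\vec x\in\Phi$, and $K\psi$ for each $K_X\psi\in\Phi$, all with their subformulas. Require types to respect (B1) and (B2), and to contain $K\psi$ whenever they contain $K_X\psi$ with $X\subseteq C_t$. In the demand for $K_X\psi$, replace $t'\equiv_{C_t}t$ by agreement on all formulas $K\chi$. The set $C_t$ may now vary between nodes. The canonical construction of Lemma~\ref{l:sol} gives each consistent formula a solution in this modified sense, with agreement supplied by $S5$ for $K$. The algorithm of Section~\ref{a:dec} applies unchanged. It remains to turn a solution into a model.

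Put $h\preceq_xu$ if $x\in C_{t(h)}$, or if $h=h_i$ and $u=h_n$ lie on one branch with $i\le n$ and $x\in A_{i,n}$. By (B1) and Safety, $h\preceq_xu$ and $x\notin C_{t(h)}$ imply $x\notin C_{t(u)}$. Also $A_{i,m}\cap A_{m,n}\subseteq A_{i,n}$, since $E_{m,j}\subseteq E_{i,j}$ for $i\le m\le j$. So $\preceq_x$ is a preorder. Take its clusters, tagged with $x$, as the $x$-values, and the upward closed sets as the open sets. This space is $T_0$.

Each $A_{i,n}$ is closed under the atoms of $t_i$, by Definition~\ref{d:chain}, and so includes $C_{t_i}$. Hence the least $X$-neighborhood of $h_i$ is the whole tree if $X\subseteq C_{t_i}$. Otherwise it consists of the nodes $h_n$ at or below $h_i$ with $X\subseteq A_{i,n}$. In both cases, the formulas $K_X\psi$ and $k_XY$ in $t_i$ are true at $h_i$, by induction on formulas. Those outside $t_i$ are refuted by the children for their demands, since $A_{i,i+1}=Z_i$. Finally, two distinct nodes with the same $\vec x$-values both contain $k_\emptyset X$ in their types, where $X=\supp(P\vec x)$. By (B2) they agree on $P\vec x$, so the predicates can be interpreted according to the types.

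This proves completeness and the upper bound. The lower bound is part of Theorem~\ref{t:hack}.

\end{document}
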